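# Breakup of secondary shearless curves before saddle-node bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Before a saddle-node bifurcation occurs inside an island, the internal winding number develops a minimum. Numerical work has concluded that the corresponding shearless curve turns into a separatrix. We prove that in non-integrable systems the curve breaks first, and we determine when. For the two-harmonic standard map this holds at every amplitude and every saddle-node, and at small amplitude the curve survives up to an exponentially small distance from the bifurcation. For a one-degree-of-freedom Hamiltonian with a generic periodic perturbation of size $\delta$, the breakup distance has the sharp order $\delta^{8/13}$. At that distance the rescaled return map converges to a quadratic nontwist map, which for sinusoidal forcing is the standard nontwist map.

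> Shearless curves are robust transport barriers, and they can appear inside the islands of twist systems. Orbits on such a curve slow down near the place where two fixed points are about to be born. The slow passage amplifies any non-integrable perturbation, so the barrier is lost before the fixed points appear. We prove this and obtain the scaling law.

## I. Introduction

In a nontwist area-preserving map, the winding number has an extremum on a *shearless curve*. The persistence and breakup of this curve are usually studied in the standard nontwist map [1]. Twist systems can also have shearless curves, called secondary, inside their islands. Dullin, Meiss and Sterling found them near tripling bifurcations [2], and Abud and Caldas found them in the standard map [3].

Leal *et al.* [4] studied three systems with two isochronous resonances. They observed numerically that saddle-node bifurcations are preceded by a maximum and a minimum of the internal winding number. They concluded that the curve at the minimum eventually becomes a separatrix.

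The closest analytical work is by Dullin and Ivanov [5]. In the integrable normal form of the saddle-node, they located a twistless torus and showed that its position is universal. They also argued that it persists for a Cantor set of parameters, without estimating how close to the bifurcation that set extends. Nontwist KAM theorems [6,7] do not directly supply such an estimate, because the period diverges at the bifurcation.

In this paper we determine the fate of this curve when the system is not integrable. We obtain three results.

1. In the two-harmonic standard map it never becomes a separatrix. No invariant curve of the island passes near a saddle-node point for parameters just before the bifurcation (Theorem 1).
2. Under a generic periodic perturbation of size $\delta$, let $\mu$ be the distance to the bifurcation. The curve exists for most $\mu\gg\delta^{8/13}$, and the barrier is absent for all $\mu\ll\delta^{8/13}$. A nontwist map governs the transition (Theorem 2).
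3. In the two-harmonic map with small amplitude $K_1$, the curve exists for most parameters down to distance $e^{-c/\sqrt{K_1}}$ (Theorem 3). The gap is therefore easy to miss numerically.

Our return map is a version of the separatrix map [8]. We also adapt Ushiki's argument against separatrix connections [9], recently used for the standard map in [10], and the construction of horseshoes from topological crossings [11]. Separatrices of parabolic points were studied in [12] and, for the Hénon map, in [13].

We call an analytic invariant curve *shearless* if the map on it is analytically conjugate to a Diophantine rotation and the derivatives of all iterates are bounded along it. In an integrable system, this boundedness means that the derivative of the winding number vanishes. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

Section II treats the two-harmonic map at arbitrary amplitude, Section III the perturbed flow, and Section IV the map at small amplitude. Section V contains the conclusions. The Appendix proves the KAM lemma that we use.

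## II. Two-harmonic standard map and local invariant curves

Let $m_1\ne m_2$ be the modes and $K_1,K_2>0$ the amplitudes of the map in [4]. Put $\kappa=K_2/K_1$, multiply both coordinates by $2\pi$, and lift to the plane. The map becomes

$$F(X,Y)=(X+Y',Y'),\qquad Y'=Y-\varphi(X),$$

$$\varphi=K_1f_\kappa,\qquad f_\kappa(X)=\frac{\sin m_1X}{m_1}+\kappa\frac{\sin m_2X}{m_2}.$$

Its orbits satisfy

$$X_{n+1}-2X_n+X_{n-1}=-\varphi(X_n).\tag{1}$$

The involution $R(X,Y)=(X-Y,-Y)$ satisfies $RFR=F^{-1}$.

A saddle-node is a double zero $X_*$ of $f_{\kappa_*}$. If $f=f''=0$, both sines vanish, and then $f'=0$ forces $\kappa=1$. If $\kappa=1$ and $f=f'=0$, both sines vanish, so $f''=0$. Hence $\kappa_*\neq1$, all zeros of $f_{\kappa_*}$ are at most double, and $\partial_\kappa f(X_*)\ne0$. On one side of $\kappa_*$, which we call the *regular side*, there is no zero near $X_*$.

**Theorem 1.** *Let $K_1>0$ be arbitrary, and let $B\subset\mathbb R^2$ be bounded. The point $O=(X_*,0)$ has a neighborhood that meets no invariant Jordan curve contained in $B$, for $\kappa=\kappa_*$ and for all nearby $\kappa$ on the regular side.*

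No smoothness of the curves is assumed. After a translation and possibly a reflection, we have $O=0$ and $\varphi=\chi X^2+O(X^3)$ at $\kappa_*$, with $\chi>0$. Fix a small $a>0$ and let $N=\{|X|\le a,\ |X-Y|\le a\}$. For the parameters considered, (1) shows that $X_n$ is concave while the orbit stays in $N$.

### A. Separatrices of the degenerate fixed point

In this subsection $\kappa=\kappa_*$.

**Lemma 1.** *There is an injective holomorphic immersion $U:\mathbb C\to\mathbb C^2$, real on $\mathbb R$, with $F(U(t))=U(t+1)$. It is bounded on every left half-plane. The points whose backward orbits stay in $N$ form an arc $W^u_{\rm loc}=\{O\}\cup U((-\infty,t_a])$, along which $X$ decreases from $0$ to $-a$.*

*Proof.* Seek a solution of (1) of the form $u(t)=-6/(\chi t^2)+v(t)$. The second difference of $v$ must equal

$$G(v)=12t^{-2}v+O(|t|^{-4}|v|+|v|^2)+O(|t|^{-6}).$$

It suffices to solve $v(t)=\sum_{k\ge1}k\,G(v)(t-k)$. Use holomorphic functions on a far left half-plane, with norm $\sup|\operatorname{Re}t|^4|v|$. Since $\sum_k k(r+k)^{-6}\sim r^{-4}/20$, this equation defines a contraction of a large ball, with constant $12/20+o(1)$.

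Set $U(t)=(u(t),u(t)-u(t-1))$ and extend it by iterating $F$, which is an automorphism of $\mathbb C^2$. On each horizontal strip, $u'\sim12/(\chi t^3)$ as $\operatorname{Re}t\to-\infty$. Shifting any two arguments far to the left therefore proves that $U$ is an injective immersion.

A backward orbit in $N$ is concave and bounded. Thus $X_n$ is nonincreasing and tends to $0$ as $n\to-\infty$. Two such sequences with the same $X_0$ coincide, by the discrete maximum principle, because $\varphi$ decreases on $[-a,0]$. The curve $U$ supplies one for every $X_0\in[-a,0)$. ∎

Write $W^u=U(\mathbb R)$, $W^s=RW^u$ and $W^s_{\rm loc}=RW^u_{\rm loc}$.

**Lemma 2.** *Either $W^u$ is unbounded, or it crosses $W^s$ topologically.*

*Proof.* We first show that $W^u$ shares no arc with the stable curve of a hyperbolic saddle or of a double zero. Such a curve has an injective entire immersed parametrization $Z$. For a saddle it is Poincaré's linearizing function, with $Z(0)$ the fixed point. For a double zero it comes from Lemma 1 and $R$. In that case $F(Z(t))=Z(t+1)$, and $Z$ is bounded on right half-planes.

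Suppose an arc is shared. Glue the two copies of $\mathbb C$ wherever the germs of the two complex curves coincide. By the identity theorem, the result $S$ is Hausdorff, so it is a connected Riemann surface.

The surface $S$ is noncompact, since it maps nonconstantly to $\mathbb C^2$. It contains a copy of $\mathbb C$, so its universal cover is $\mathbb C$. Injective entire functions are onto, and hence each of the two copies is all of $S$. It follows that $U=Z\circ L$ with $L$ affine.

For a saddle, this puts a fixed point in $U(\mathbb C)$, contradicting injectivity. For a double zero, $L$ commutes with the unit translation and is itself a translation. Then $U$ is bounded on $\mathbb C$, which is impossible.

Now let $W^u$ be bounded, and suppose that $Y$ does not change sign on it. Every orbit on $W^u$ then decreases to a zero $X'$ of $\varphi$. If $\varphi$ were positive just to the right of $X'$, the sequence would eventually be strictly concave, nonincreasing and bounded, which is impossible. So $X'$ is a saddle or a double zero, and the orbit lies on its stable curve.

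There are finitely many such $X'$. One stable curve therefore contains uncountably many points of $W^u$ and, by analyticity, an arc. This was excluded above.

Thus $Y$ changes sign at some $q\in W^u$, and $q=Rq\in W^s$. In the coordinates $(\xi,Y)$ with $\xi=X-Y/2$, the map $R$ is the reflection $Y\mapsto-Y$. There are two cases.

- If $W^u$ is a graph $\xi=\psi(Y)$ near $q$, then $\psi(Y)-\psi(-Y)$ is odd and, by the first part, not identically zero.
- Otherwise $W^u$ is a graph $Y=\psi(\xi)$ with $\psi$ changing sign, and $W^s$ is $Y=-\psi(\xi)$.

In both cases the curves cross. ∎

### B. Breakup of the invariant curves

*Proof of Theorem 1.* Let $D\subset N$ be a small closed $R$-invariant disc around $O$. For $z\in D$, interpolate $X_n$ linearly, and let $t_{\rm ex}(z,\kappa)\in(0,\infty]$ be the first time at which it equals $-a/2$.

If $D$ and $|\kappa-\kappa_*|$ are small, the orbit cannot leave $N$ before this time. Indeed, as $z\to O$ and $\kappa\to\kappa_*$, the last points in $N$ can accumulate only on $W^u_{\rm loc}$, near its end $X=-a$. Concavity makes the crossing of $-a/2$ strict, so $t_{\rm ex}$ is continuous. It is infinite exactly when $\kappa=\kappa_*$ and $z\in W^s_{\rm loc}$.

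Let $U(t_0)$ be the point of $W^u_{\rm loc}$ with $X=-a/2$. Put $\Gamma=U([t_0-j,t_0+j])$, where $j$ is a large integer. Fix a thin tubular neighborhood of $\Gamma$. We say that an arc *follows* $\Gamma$ if it lies in this tube and joins small neighborhoods of the two ends of $\Gamma$.

**Claim.** Let $n$ be large and $\kappa$ close to $\kappa_*$. If $t_{\rm ex}$ takes the values $n-j$ and $n+j$ on an arc in $D$, then $F^n$ maps a subarc to an arc following $\Gamma$.

To see this, choose a subarc on which $t_{\rm ex}$ runs between these two values. Its image under $F^{n-j}$ consists of points whose backward orbits stay in $N$ for $n-j$ steps. As $n\to\infty$ and $\kappa\to\kappa_*$, these points accumulate only on $W^u_{\rm loc}$. Their remaining exit times confine the limits to $U([t_0-2j,t_0])$, with endpoints going to endpoints. Applying $F^j$ proves the claim.

Suppose the theorem fails. Then there are invariant Jordan curves $\mathcal C_k\subset B$, at parameters tending to $\kappa_*$, with points tending to $O$. No point other than $O$ has its full orbit in $N$, so $\mathcal C_k$ contains an arc in $D$ from near $O$ to $\partial D$.

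Along a subsequence, the outer endpoints converge to a point that does not lie on both local separatrices. Replacing $\mathcal C_k$ by $R\mathcal C_k$ if necessary, we may assume that it is not on $W^s_{\rm loc}$. Then $t_{\rm ex}$ is bounded at one end of the arc and diverges at the other. By the claim, $\mathcal C_k$ contains an arc following $\Gamma$ for large $k$.

If $W^u$ is unbounded, choose $\Gamma$ to reach far outside $B\cup RB$. This is a contradiction.

Otherwise, use Lemma 2 and iterate the crossing forward. We can choose $\Gamma$ to cross $W^s_{\rm loc}$ at two interior points of $D$. If the tube is thin, every arc following $\Gamma$ has two disjoint subarcs in $D$, each of which meets $W^s_{\rm loc}$ and reaches a fixed distance from it.

Fix $n$ large, and then take $\kappa$ close to $\kappa_*$. The claim applies to both subarcs. Thus the $F^n$-image of every arc following $\Gamma$ contains two disjoint arcs following $\Gamma$.

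Consequently $\mathcal C_k$ contains arbitrarily many disjoint arcs with diameters bounded below. This contradicts the uniform continuity of a parametrization of $\mathcal C_k$. ∎

## III. Perturbed Hamiltonian flow

Let $H(z,\mu)$ be a real-analytic Hamiltonian on a surface. We make two assumptions.

**(H1)** Near a point $O$ there are analytic coordinates, depending analytically on $\mu$, in which

$$H=\tfrac12y^2+\tfrac13x^3+\mu x$$

and the area form is $g(x,y,\mu)\,dx\wedge dy$, with $g_0=g(0,0,0)>0$.

**(H2)** At $\mu=0$, the two branches of the cusp $H=0$ form one homoclinic orbit $z_0(s)$.

By the versal unfolding of the $A_2$ singularity [14], every generic saddle-node has the form (H1), after normalizing $H$ and $\mu$. Two cusps exchanged by a half-turn symmetry of the system reduce to (H2) in the quotient.

Let $T(E,\mu)$ be the period of the orbit $H=E$ near the loop. We show below that for small $\mu>0$ it has a unique critical point $E_*(\mu)$ near zero, which is a maximum. Write $T_*(\mu)$ for the maximal value. The winding number $1/T$ has its minimum there. If the orbits outside continue to a separatrix bounding the island, $T$ diverges at that boundary and must have a minimum in between. This gives the pair of extrema seen in [4].

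We perturb $H$ to $H+\delta P(z,t,\mu)$, where $P$ is real analytic and 1-periodic in $t$. The Melnikov function is

$$M(\tau)=-\int_{-\infty}^{\infty}d_zP(z_0(s),\tau+s,0)\,\dot z_0(s)\,ds .$$

It has mean zero, and $M\not\equiv0$ for generic $P$.

**Theorem 2.** *Assume (H1) and (H2). There are positive constants $c,C,\beta,\mu_1,A$ such that the following hold for small $\delta>0$.*

*(i) **Persistence.** For every $\mu\in[C\delta^{8/13},\mu_1]$, the time-one map has two invariant curves around the loop with equal winding numbers, on which $H=E_*+O(\mu^{13/8})$. In each interval $[\mu_0,2\mu_0]$ of this range, it has a shearless curve in the same region, except for a set of $\mu$ of relative measure $O((\delta\mu_0^{-13/8})^\beta)$.*

*(ii) **Breakup.** If $M\not\equiv0$ and $0\le\mu\le c\delta^{8/13}$, there are orbits crossing the layer $|H|\le c\delta^{6/7}$, in either direction, in time $O(\delta^{-2/7})$. Hence no invariant curve in the layer separates its two sides. Invariant curves do exist on both sides at $|H|\asymp\delta^{6/7}$.*

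*(iii) **Scaling limit.** Let $\mu=k\delta^{8/13}$ with $k>0$ fixed. In suitable coordinates, with energy $E_*+\delta p$, the return map is*

$$p'=p+M(\theta)+o(1),\qquad \theta'=\theta+T_*(\mu)-Ak^{-13/4}p'^2+o(1).\tag{2}$$

*The errors tend to zero with all derivatives, on compact sets, as $\delta\to0$.*

In (ii), $E_*=O(\delta^{12/13})$, so the former shearless level lies deep inside the layer.

### A. Emergence of the shearless curve

Put $\rho=|E|+\mu^{3/2}$ and $v=x^3/3+\mu x$. For the local model with $g=1$, the motion in time $\sigma$ is

$$x=-6\wp(\sigma;-\mu/3,-E/18),\qquad y=dx/d\sigma.$$

Its real period is

$$\mathcal T(E,\mu)=\sqrt2\int_{-\infty}^{x_+}(E-v)^{-1/2}dx,$$

where $v(x_+)=E$. This function is analytic at real $(E,\mu)\neq0$ with $\mu\ge0$, since the cubic has simple roots there. We have the scalings

$$x(\sigma,E,\mu)=\lambda^{-2}x(\sigma/\lambda,\lambda^6E,\lambda^4\mu),\qquad \mathcal T(E,\mu)=\lambda\mathcal T(\lambda^6E,\lambda^4\mu).\tag{3}$$

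In particular, $\mathcal T\asymp\rho^{-1/6}$.

The period satisfies the Picard–Fuchs equation

$$\left[(E^2+\tfrac49\mu^3)\partial_E^2+2E\partial_E+\tfrac5{36}\right]\mathcal T=0.\tag{4}$$

Indeed, this operator sends $(E-v)^{-1/2}$ to $\partial_x[Q(E-v)^{-3/2}]$, where

$$Q=\tfrac5{54}x^4+\tfrac7{18}\mu x^2+\tfrac29\mu^2-\tfrac19Ex.$$

One then integrates along a contour from $-\infty$ around $x_+$ and back.

By (4), every critical point of $\mathcal T(\cdot,1)$ is a nondegenerate maximum. Since $\mathcal T\to0$ as $|E|\to\infty$, there is exactly one, say $e_*$. This is the torus of [5].

We need estimates that are uniform up to the bifurcation. Let $z(s,E,\mu)$ be the unperturbed orbit of energy $E$ that starts on a fixed transversal at $z_0(0)$. Write $\langle s\rangle=1+|s|$, and set $T(0,0)=\infty$.

**Lemma 3.** *Let $E_0$ and $\mu_0\ge0$ be real and small, and let $s_0$ be real with $|s_0|\le\frac34T(E_0,\mu_0)$. Then $z$ is holomorphic, and within $O(\langle s_0\rangle^{-2})$ of $O$, on the polydisc*

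$$|s-s_0|<c\langle s_0\rangle,\quad |E-E_0|<c\langle s_0\rangle^{-6},\quad|\mu-\mu_0|<c\langle s_0\rangle^{-4}.\tag{5}$$

*If $\rho_0=\rho(E_0,\mu_0)>0$, then $T=g_0\mathcal T+O(1)$ holomorphically on*

$$|E-E_0|<c\rho_0,\qquad|\mu-\mu_0|<c\rho_0^{2/3}.\tag{6}$$

*Proof.* For bounded $s_0$, the first statement is analytic dependence on initial conditions. Consider large positive $s_0$; the negative case is the same. Near $O$, the orbits are those of the model, traversed with $ds=g\,d\sigma$.

Take $\sigma_0$ large with $\sigma_0\le\frac78\mathcal T(E_0,\mu_0)$. The scaling (3) with $\lambda=\sigma_0$ sends $(\sigma_0,E_0,\mu_0)$ into the compact set $\{\sigma=1,\ \mu\ge0,\ \mathcal T\ge8/7\}$, which contains no pole of $\wp$. Thus $x$ and $y$ are holomorphic and $O(\sigma_0^{-2})$ on a polydisc of radii $c\sigma_0$, $c\sigma_0^{-6}$, $c\sigma_0^{-4}$. There

$$s=s_+(E,\mu)+\int_{\sigma_1}^{\sigma}g\,d\sigma'=g_0\sigma+O(1),$$

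where $\sigma_1$ is a large constant and $s_+$ is the analytic transit time to $\sigma=\sigma_1$. Rouché's theorem inverts this relation on a smaller polydisc, which gives (5).

The values $\sigma=\pm\mathcal T/2$ describe the same turning point. Hence $T=s(\mathcal T/2)-s(-\mathcal T/2)$, which gives (6). ∎

Cauchy estimates on (6) transfer the properties of $\mathcal T$ to $T$. As $\mu\to0$,

$$E_*\sim e_*\mu^{3/2},\qquad T_*'\sim-A_1\mu^{-5/4},\qquad T_{EE}(E_*,\mu)\sim-2A\mu^{-13/4},\tag{7}$$

where

$$A_1=\frac{g_0\mathcal T(e_*,1)}4,\qquad A=\frac{5g_0\mathcal T(e_*,1)}{72(e_*^2+4/9)}.$$

Moreover, for a small fixed $b_0>0$ and small $\rho$,

$$|T_{EE}|\ge c\mu^{-13/4}\ \text{ if }|E-E_*|\le b_0\mu^{3/2},\qquad |T_E|\ge c\rho^{-7/6}\ \text{ otherwise}.\tag{8}$$

### B. Emergence of the nontwist map

Subtract from $P$ its value at $x=y=0$. This is a function of $t$ and $\mu$, so the motion does not change. Let $\hat P(s,E,t)=P(z(s,E,\mu),t,\mu)$.

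On some strip $|\operatorname{Im}t|<w$, Lemma 3 and Cauchy estimates give

$$\hat P=O(\langle s\rangle^{-2}),\qquad\hat P_s=O(\langle s\rangle^{-3}),\qquad\hat P_E=O(\langle s\rangle^4).$$

The variables $(s,E)$ are canonical. With $\tau=t-s$, the perturbed equations are

$$\frac{d\tau}{ds}=-\frac{\delta\hat P_E}{1+\delta\hat P_E},\qquad\frac{dE}{ds}=-\frac{\delta\hat P_s}{1+\delta\hat P_E}.\tag{9}$$

Consider a solution that stays in the polydiscs (5), with $|s|\le L$ and $\delta L^5$ small. Integrating (9) gives the following **passage estimates**.

- The phase $\tau$ varies by $O(\delta L^5)$.
- The energy varies by $O(\delta)$, and by only $O(\delta l^{-2})$ on each part where $|s|\ge l$.
- If $\rho$ and $\delta L^5$ tend to zero and the endpoints tend to $\mp\infty$, the total energy change is $\delta(M(\tau)+o(1))$.

The last statement follows by dominated convergence and is uniform in $\tau$.

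We use two sections. The first is adapted to complex estimates. The second allows orbits to jump across the level $E=0$.

**Lemma 4.** *Fix real $(E_0,\mu_0)$ with $\mu_0\ge0$, $\rho_0$ small and $\delta\le c\rho_0$. Put $s_1=T(E_0,\mu_0)/2$. On the section $s=s_1$, use the coordinates $I=H+\delta P$ and $\tau=t-s_1+T(I,\mu)$.*

*The return map is exact area-preserving. It is holomorphic when $(I,\mu)$ lies in a smaller polydisc (6) and $|\operatorname{Im}\tau|,|\operatorname{Im}T(I,\mu)|<w/4$. There*

$$I'=I+O(\delta),\qquad\tau'=\tau+T(I',\mu)+O(\delta\rho_0^{-5/6}).$$

*As $\rho_0\to0$, we have $I'=I+\delta M(\tau)+o(\delta)$.*

*Proof.* Put $L=\rho_0^{-1/6}$. On the section, the relation $I=E+\delta\hat P$ determines $E=I+O(\delta L^{-2})$. Since $T_E=O(L^7)$, we get $T(E)-T(I)=O(\delta L^5)$.

Represent the initial point by $s=s_1-T(E)$. Its phase $t-s$ is then $\tau+O(\delta L^5)$. Integrate (9) first vertically to the real $s$-axis, and then along that axis to $s_1$. The passage estimates keep the solution in (5) and in $|\operatorname{Im}t|<w$, and they give the stated formulas.

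On the section, the Poincaré–Cartan form equals $-I\,dt$ up to an exact form. So does $-I\,d\tau$. This proves exactness and area preservation. ∎

**Lemma 5.** *Fix $\eta>0$. On the real section $s=T(E)/2$, use the coordinates $E$ and $\tau=t+T(E)/2$. Suppose that $|E|\ge\eta\delta$ and $|E+\delta M(\tau)|\ge\eta\delta$. Then, for small $\delta$ and $\rho$, the return map is continuous, and uniformly as $\delta,\rho\to0$,*

$$E'=E+\delta M(\tau)+o(\delta),\qquad\tau'=\tau+T(E')+o(1).$$

*Proof.* Start at $s=-T(E)/2=O(\delta^{-1/6})$. For $s\le0$, we have

$$E(s)-E=O(\delta\langle s\rangle^{-2})=o(\langle s\rangle^{-6}),$$

so the solution stays in (5). For $s\ge0$, use the polydiscs centered at $(s,E(s))$. They are available until $s=T(E(s))/2$.

For large $s$ up to order $\delta^{-1/6}$, the passage estimates give $|E(s)|\ge\eta\delta/2$. Thus $T(E(s))=O(\delta^{-1/6})$, and the section is reached at some $s=O(\delta^{-1/6})$. The crossing is transversal, because there $dT(E(s))/ds=O(\delta s^4)=o(1)$.

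The phase varies by $O(\delta^{1/6})$ during the passage. Resetting $s$ to $-T(E')/2$ adds $T(E')$ to it. ∎

*Proof of Theorem 2(iii).* Apply Lemma 4 at $E_0=E_*$, where $\rho_0\asymp\delta^{12/13}$. Set $\theta=\tau$ and $I=E_*+\delta p$. By (7),

$$T(E_*+\delta p)=T_*-Ak^{-13/4}p^2+o(1),$$

since the cubic remainder is $O(\delta^3\mu^{-19/4})=O(\delta^{1/13})$. The phase error in Lemma 4 is $O(\delta^{3/13})$. These estimates hold on a complex neighborhood of each real compact set, so the derivatives converge as well. ∎

### C. Persistence of the shearless curve

*Proof of Theorem 2(i).* For a small fixed $b>0$, put

$$\mu=\mu_0+b\mu_0^{5/4}\nu,\qquad I=E_*(\mu)+b\mu_0^{13/8}p,\qquad\theta=\tau.$$

By (6) and (7), uniformly for complex $|p|,|\nu|<3$ as $\mu_0\to0$,

$$T(I,\mu)=T_*(\mu_0)-A_1b\nu-Ab^2p^2+o(1).\tag{10}$$

For small $b$, its imaginary part is less than $w/4$. By Lemma 4, the return map differs from $(\theta,p)\mapsto(\theta+T,p)$ by

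$$\varepsilon=O(\delta\mu_0^{-13/8})$$

on a fixed complex domain.

Apply Lemma 6(b) of the Appendix with $\Delta=1$ and $\gamma=\varepsilon^\beta$, where $\beta=1/(N_0+1)$. It gives two invariant curves for every $|\nu|\le1/2$, and a shearless curve outside a set of measure $O(\varepsilon^\beta)$. Covering $[\mu_0,2\mu_0]$ by these parameter windows gives the measure estimate.

A curve of the return map with rotation number $\alpha$ sweeps out an invariant torus of the flow with mean period $\alpha$. The section $t=0$ of this torus is an invariant curve of the time-one map, with winding number $1/\alpha$. Bounded derivatives of the iterated return map give bounded derivatives of the flow, so shearless curves correspond to shearless curves. ∎

### D. Breakup of the shearless curve

*Proof of Theorem 2(ii).* The range of $M$ contains an interval $[-m,m]$ with $m>0$. Put $\eta=m/5$. Call a closed interval $J$ *admissible* if it has length $\eta\delta$ and lies in

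$$\eta\delta\le|E|\le2c\delta^{6/7}.$$

We first show that $T$ oscillates by at least $3$ on every admissible interval. At least a third of $J$ lies either in the middle zone of (8) or on one side of it. The oscillation is therefore at least a fixed multiple of $\delta^2\mu^{-13/4}$ in the first case, and of $\delta\rho^{-7/6}$ in the second. Both bounds exceed $3$ if the constant $c$ in the theorem is small enough.

An arc in the section of Lemma 5 *spans* $J$ if its energies lie in $J$ and its lifted phases cover an interval of length one. Let $J$ and $J'$ be admissible, with left endpoints at most $3\eta\delta$ apart. We claim that the image of an arc spanning $J$ contains an arc spanning $J'$.

Trim the arc so that its phases cover exactly an interval of length one. On it, $E+\delta M(\tau)$ takes every value in

$$[\max J-m\delta,\ \min J+m\delta].$$

This interval contains the $\eta\delta/2$-neighborhood of $J'$. Choose a subarc on which $E+\delta M(\tau)$ runs exactly over that neighborhood. Lemma 5 applies there, with $\eta/2$ in place of $\eta$.

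Hence $E'$ runs exactly over $J'$ on a further subarc. On that subarc, $\tau'$ oscillates by at least $3-1-o(1)>1$. This proves the claim.

Now chain admissible intervals across the layer. The step from $[-2\eta\delta,-\eta\delta]$ to $[\eta\delta,2\eta\delta]$ is allowed, so the chain can pass the level $E=0$. Nested subarcs give an orbit visiting the intervals in order, in either direction. Its travel time is at most

$$C\sum_{j\le C\delta^{-1/7}}(j\delta)^{-1/6}=O(\delta^{-2/7}).$$

Finally, take $E_0=\pm C\delta^{6/7}$ and $I=E_0+b|E_0|^{7/6}p$ in Lemma 4. By (8), $T$ is close to a nonconstant affine function of $p$, with slope independent of $\delta$. The perturbation has size $O(\delta|E_0|^{-7/6})$, which is small when $C$ is large. In Lemma 6(a), choose a Diophantine $\alpha$ near $T(E_0)$. Then $\lambda$ changes sign as $q$ varies, and its zero gives an invariant curve. ∎

### E. An example with two isochronous modes

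Consider

$$\tfrac12Y^2+\sin X-\tfrac\kappa2\sin2X+\delta\cos X\cos2\pi t .$$

The unperturbed system has a generic saddle-node at $X=0$, $\kappa=1$, with $\mu\asymp1-\kappa$. Its loop is $\cot(X_0/2)=-s^2/2$, so $\cos X_0=1-8/(4+s^4)$. Integration by parts and residues give

$$M(\tau)=16\pi\sin2\pi\tau\int_{-\infty}^{\infty}\frac{\cos2\pi s}{4+s^4}\,ds=4\pi^2e^{-2\pi}\sin2\pi\tau .$$

All parts of Theorem 2 apply. After rescaling $p$, the limit (2) is the standard nontwist map.

## IV. Two-harmonic standard map at small amplitude

We return to the map of Section II. Let $V_\kappa'=f_\kappa$ and $H=\frac12\hat Y^2+V_\kappa(X)$. Assume that at $\kappa_*$ the component of the level set through the saddle-node point is compact. Assume also that its only critical points are that point and, possibly, its image under a half-turn symmetry of the map.

For example, take the modes $(1,5)$ studied in [4]. Then $\kappa_*=4$ and

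$$f_4(X)=\tfrac{64}5\sin X\,(\cos^2X-\tfrac38)^2 .$$

The potential increases on $[0,\pi]$, so the assumptions hold at all four simultaneous saddle-nodes.

**Theorem 3.** *Under these assumptions, there are $c_1,d_1>0$ such that the following holds for small $K_1$. Let $e^{-c_1/\sqrt{K_1}}\le d\le d_1$, and consider $\kappa$ on the regular side with $d\le|\kappa-\kappa_*|\le2d$. Outside a set of relative measure $O(e^{-c_1/\sqrt{K_1}})$, the map has a secondary shearless curve passing within $O(d^{1/2})$ of the saddle-node point.*

*Proof.* Put $h=\sqrt{K_1}$ and $Y=h\hat Y$. Then $F$ is the symplectic Euler step of size $h$ for $H$.

We use the theorem of Benettin and Giorgilli [15]. On a fixed bounded complex domain, such an analytic near-identity symplectic map differs by $O(e^{-c/h})$ from the time-$h$ flow of an analytic Hamiltonian $H_h=H+O(h)$. The function $H_h$ is a truncation of the formal interpolating series. It therefore inherits the symmetries of $F$ and its holomorphic dependence on $\kappa$, with uniform bounds.

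Thus $H_h$ satisfies (H1) and (H2), in the quotient if necessary, with constants independent of $h$. The saddle-node is a regular solution of the equations for a degenerate fixed point, divided by the appropriate powers of $h$. Its parameter for $H_h$ is consequently exponentially close to $\kappa_*$. For small $c_1$, we obtain $\mu\asymp|\kappa-\kappa_*|$ in the stated range.

Use the action-angle variables of $H_h$, given by $\theta=s/T$ and $dJ=T\,dE$. Let $J_*(\mu)$ be the action at $E_*(\mu)$, and set

$$J=J_*(\mu)+b\mu_0^{13/8}T_*(\mu_0)\,p,\qquad\mu=\mu_0+b\mu_0^{5/4}\nu .$$

Expansion (10) again holds. By Lemma 3, the chart is holomorphic for $|\operatorname{Im}\theta|<c\mu_0^{1/4}$ and $|p|,|\nu|<3$. Its derivatives are bounded by negative powers of $\mu_0$, and its Jacobian is a constant comparable to a power of $\mu_0$. Its local inverses therefore obey polynomial bounds too.

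In this chart $F$ is exact and has the form required by Lemma 6, with

$$\Omega=h/T,\qquad\Delta=h/T_*(\mu_0)^2\asymp h\mu_0^{1/2},\qquad w\asymp\mu_0^{1/4},\qquad\varepsilon\le e^{-c/h}\mu_0^{-C}.$$

Choose $\gamma=\Delta e^{-c_1/h}$. If $c_1$ is small, then $\hat\varepsilon/\Delta$ is exponentially small throughout the range. Lemma 6(b) gives the curves and the measure estimate. The curves pass near the turning point of the level $E_*$, where $x=O(\mu_0^{1/2})$. ∎

## V. Conclusions

The pattern reported in [4] describes the integrable limit, in which the shearless curve at the minimum of the winding number converges to a cuspidal separatrix. In the two-harmonic standard map, this last step never takes place. There is a gap before every saddle-node, and under the assumptions of Theorem 3 it is exponentially small in $K_1^{-1/2}$.

For a generic periodic perturbation, the gap has the sharp order $\delta^{8/13}$. The exponent comes from balancing an energy kick of size $\delta$ against the curvature $\mu^{-13/4}$ of the period. At that scale the twist system contains the nontwist map (2). Closer to the bifurcation, the barrier is replaced by a transport layer of width $\delta^{6/7}$ in energy.

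We have not obtained the exact asymptotic size of the gap for the two-harmonic map, which would require the exponentially small splitting of its parabolic separatrices. We have also not treated pitchfork bifurcations, nor checked our hypotheses for the Ullmann and Walker–Ford models.

## Appendix: A quantitative nontwist KAM lemma

The argument uses Moser's counterterms [16] in the parametrized form of [7]. We include it because we need polynomial dependence on the constants and a measure estimate. Let $D_\gamma$ be the set of real $\alpha$ with $|k\alpha-j|\ge\gamma/k^2$ for all integers $j$ and $k\geq1$.

**Lemma 6.** *Let*

$$F_\nu(\theta,p)=(\theta+\Omega(p,\nu)+f_1,\ p+f_2)$$

*be real-analytic exact area-preserving maps of the cylinder, holomorphic for $|\operatorname{Im}\theta|<w\le1$ and $|p|,|\nu|<2$, with $|f_j|\le\varepsilon$. Suppose that $\Omega=\Omega_0+\Delta\Phi$, where $\Omega_0$ is real, $0<\Delta\le1$, and $\Phi$ is bounded by a fixed constant. There is an absolute constant $N_0$ such that the following hold when $0<\gamma<1$ and $\hat\varepsilon=\varepsilon(\gamma w)^{-N_0}$ is small.*

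*(a) For $\alpha\in D_\gamma$ and $|q|,|\nu|<3/2$, there is an analytic embedding $\Psi(\theta)=(\theta,q)+O(\hat\varepsilon)$ with*

$$F_\nu(\Psi(\theta))=\Psi(\theta+\alpha)+(\lambda,0),\qquad\lambda=\Omega(q,\nu)-\alpha+u(q,\nu,\alpha).\tag{11}$$

*Both $\Psi$ and $u$ are holomorphic in $(q,\nu)$ and real for real arguments. The function $u$ and its Lipschitz constant in $\alpha$ are $O(\hat\varepsilon)$.*

*(b) Suppose also that $\Phi$ is close enough to $a_1\nu+a_2p^2$, with $a_1,a_2$ fixed and nonzero, and that $\gamma/\Delta$ and $\hat\varepsilon/\Delta$ are small. For every $\nu\in[-\frac12,\frac12]$, there are two invariant curves with the same rotation number. Outside a set of $\nu$ of measure $O(\gamma/\Delta)$, there is a shearless curve.*

*Proof of (a).* A subscript $+$ denotes translation of $\theta$ by $\alpha$. We solve

$$\mathcal E:=F_\nu\circ\Psi-\Psi_+-\Lambda=0,\qquad\Lambda\in\mathbb C^2,$$

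with $\Psi-(\theta,q)$ periodic and of mean zero. Start from $\Psi=(\theta,q)$ and $\Lambda=(\Omega(q,\nu)-\alpha,0)$, for which $\mathcal E=O(\varepsilon)$.

Let $B$ be the matrix with columns $\Psi'$ and $(0,1/\Psi_1')$. It has determinant one. Differentiating $\mathcal E$ and using $\det DF_\nu=1$ gives

$$B_+^{-1}DF_\nu(\Psi)B=\begin{pmatrix}1&S\\0&1\end{pmatrix}+O(\mathcal E'),$$

with $S$ bounded. We correct $\Psi$ by $B\xi$ and $\Lambda$ by $\ell$, where $B\xi$ has mean zero and

$$\begin{pmatrix}1&S\\0&1\end{pmatrix}\xi-\xi_+=B_+^{-1}(\ell-\mathcal E).\tag{12}$$

Solve the second component and then the first by Fourier series. Each solution costs a factor $C\gamma^{-1}r^{-3}$ when the strip is narrowed by $r$.

The two solvability conditions and the mean-zero normalization determine $\ell$ and the mean of $\xi$. For $B=\mathrm{Id}$, this four-dimensional linear system is triangular with a bounded inverse. It remains invertible when $B-\mathrm{Id}$ is smaller than a fixed power of $\gamma w$.

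The new error is $O(|B\xi|^2+|\mathcal E'||\xi|)$. It is therefore at most $C(\gamma r)^{-N_1}\|\mathcal E\|^2$, with $N_1$ absolute. Taking $r=2^{-n}w/100$ at step $n$, the iteration converges on $|\operatorname{Im}\theta|\le w/2$ if $N_0$ is large enough.

Every step preserves reality and holomorphic dependence on $(q,\nu)$. For real parameters, $F_\nu$ translates the curve by $\Lambda$, so exactness gives $\Lambda_2=0$. This proves (11).

To compare two frequencies, put $Z=\tilde\Psi-\Psi$ and $\ell=\tilde\Lambda-\Lambda+(\tilde\alpha-\alpha,0)$. Subtracting the two equations gives

$$DF_\nu(\Psi)Z-Z_+-\ell=O(|Z|^2)+O(\|\tilde\Psi'-(1,0)\|\,|\tilde\alpha-\alpha|).$$

At the solution $\Psi$, the reduction to (12) is exact. Solve it from the strip of width $w/4$ to that of width $w/8$. The three-lines inequality

$$\|Z\|_{w/4}^2\le\|Z\|_{w/8}\|Z\|_{3w/8}$$

allows the quadratic term to be absorbed. After enlarging $N_0$, we obtain $|\ell|=O(\hat\varepsilon|\tilde\alpha-\alpha|)$, as required.

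*Proof of (b).* Assume $a_2<0$; the other sign is symmetric. By Cauchy estimates, $\Omega+u$ is strictly concave in $q\in[-1,1]$ and has an interior maximum $m(\nu,\alpha)$. Let $m_0(\nu)$ be the maximum of $\Omega$.

The difference $m-m_0$, its $\nu$-derivative, and its Lipschitz constant in $\alpha$ are all $O(\hat\varepsilon)$. Also $|m_0'|\asymp\Delta$. The complement of $D_\gamma$ has measure $O(\gamma)$ in any interval of bounded length.

For any $\nu$, we can thus choose $\alpha\in D_\gamma$ with $|a_2|\Delta/4<m_0-\alpha<|a_2|\Delta/2$. Then $\lambda$ has two zeros in $q$, which give the two invariant curves.

If $m(\nu,\alpha)=\alpha$, then $\lambda=\partial_q\lambda=0$ at the maximum. Differentiating (11) shows that $DF_\nu$ carries the frame $(\partial_\theta\Psi,\partial_q\Psi)$ at $\theta$ to the same frame at $\theta+\alpha$. The curve is therefore shearless.

The equation $m(\nu,\alpha)=\alpha$ has a unique solution $\nu(\alpha)\in(-1,1)$ for each $\alpha\in D_\gamma$ near $m_0([-\frac12,\frac12])$. The function $m_0(\nu(\alpha))-\alpha$ is $O(\hat\varepsilon)$ and has Lipschitz constant $O(\hat\varepsilon/\Delta)$. Extend it to $\mathbb R$ with the same bounds.

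Then $\alpha\mapsto m_0(\nu(\alpha))$ extends to a bi-Lipschitz homeomorphism close to the identity. The values of $m_0$ that are missed lie in the image of the complement of $D_\gamma$, and so have measure $O(\gamma)$. Dividing by $|m_0'|\asymp\Delta$ completes the proof. ∎

## References

1. D. del-Castillo-Negrete, J. M. Greene and P. J. Morrison, Physica D **91**, 1 (1996).
2. H. R. Dullin, J. D. Meiss and D. Sterling, "Generic twistless bifurcations," Nonlinearity **13**, 203 (2000).
3. C. V. Abud and I. L. Caldas, Chaos **22**, 033142 (2012).
4. B. B. Leal, M. J. Lazarotto, M. Mugnaine, A. M. Ozorio de Almeida, R. L. Viana and I. L. Caldas, "Shearless bifurcations for two isochronous resonant perturbations," arXiv:2408.10930.
5. H. R. Dullin and A. V. Ivanov, "(Vanishing) twist in the saddle-centre and period-doubling bifurcation," arXiv:nlin/0305033.
6. A. Delshams and R. de la Llave, SIAM J. Math. Anal. **31**, 1235 (2000).
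7. A. González-Enríquez, A. Haro and R. de la Llave, *Singularity theory for non-twist KAM tori*, Mem. Amer. Math. Soc. **227**, no. 1067 (2014).
8. G. M. Zaslavsky and N. N. Filonenko, Sov. Phys. JETP **27**, 851 (1968).
9. S. Ushiki, C. R. Acad. Sci. Paris **291**, 447 (1980).
10. F. Oliveira, "Positive topological entropy for the Standard Map," arXiv:2404.02209.
11. K. Burns and H. Weiss, Commun. Math. Phys. **172**, 95 (1995).
12. E. Fontich, Nonlinear Anal. **35**, 711 (1999).
13. V. Gelfreich and D. Sauzin, Ann. Inst. Fourier **51**, 513 (2001).
14. V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I (Birkhäuser, 1985).
15. G. Benettin and A. Giorgilli, J. Stat. Phys. **74**, 1117 (1994).
16. J. Moser, Math. Ann. **169**, 136 (1967).
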